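\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lp}{\underline{p}}
\newcommand{\lx}{\underline{x}}

\begin{document}

\title{Hidden Prices and Flexible Investigations: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jain and Whitmeyer (2021) show that when consumers learn about a product before seeing its price, the equilibrium is essentially unique: prices are uniform and valuations follow a truncated Pareto distribution. We give a short, self-contained proof, for both the monopoly and the search market. The consumer's first-order condition makes the price an affine function of its own quantile, and quantiles are uniformly distributed. This observation replaces the separate arguments about pure strategies, endpoints, gaps, and mass points.
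\end{abstract}

\noindent\textbf{\textit{JEL Classifications:}} C72; D82; D83

\section{Introduction}

Many models of price dispersion are solved in the same way. One rules out equilibria in pure strategies, locates the ends of each player's support, and shows that the supports contain neither gaps nor mass points. Only then are the indifference conditions known to hold on an interval, where they can be solved. Most of the effort goes into the preliminaries.

The informational hold-up problem of \citet{JW}, henceforth JW, is a case in point. Think of a driver who researches a garage before asking it for a quote. She decides how much to learn without knowing the price, and the garage sets its price without knowing what she has learned. JW's main theorem (Theorem 6.2) gives the essentially unique equilibrium of this game. Their other theorem (Theorem 6.5) carries the result to a market with sequential search. The proof of the first rests on a lemma that excludes deterministic prices and on four claims about the supports, after which the coefficients of the consumer's value function are computed.

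Our aim is to prove both theorems without those preliminaries. A firm charges only prices that lie in the support of the consumer's valuations. Hence the consumer's first-order condition holds at every price the firm charges. If the random price $P$ has distribution $G$, this condition says that $G$ has no atoms and that, for some constant $b$,
\[P = b + \frac{G(P)}{2\kappa} \quad \text{almost surely,}\]
where $\kappa$ measures the cost of information. But $G(P)$ is uniform on $[0,1]$ for \textit{every} atomless $G$. So $P$ is uniform, and the firm's indifference then delivers the distribution of valuations. We never need to know in advance what either support looks like.

The rest of this section reviews earlier work. Section \ref{model} describes the game, Section \ref{consumer} characterizes the consumer's best responses, Section \ref{hidden} states the two theorems, and Section \ref{discussion} compares the arguments. The proofs are in the appendix and use no result from JW.

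\subsection{Related Work}

The closest paper is JW, to whom the model and both theorems are due. Their learning technology builds on \citet*{BSV}. JW's is the only proof of these exact statements that we know, and it is our point of comparison. We do not revisit their results on observable prices or their comparative statics.

Equilibria of this shape go back at least to \citet{Gul}, in whose model a buyer invests privately before a seller makes an offer. \citet{Krahmer} lets that buyer choose any distribution of valuations at a cost. \citet*{RRS} study costly learning before trade with a general prior; they too reach a truncated Pareto distribution by first showing that the two supports are a common interval. \citet[Section 3]{AW} give the analog of JW's monopoly theorem for a binary state and a smooth convex cost. Unit-elastic demand is also central to \citet{RS} and \citet{CS}.

Our ingredients are familiar. The supporting line in Lemma \ref{br} is the concavification method of \citet{AM} and \citet{KG}. That an optimum cannot occur at a convex kink is a standard principle (see \citealp{Clausen}), and JW also use a kink to exclude mass points in prices. That a seller never prices where demand is positive and locally constant is used throughout the hold-up literature, including in JW. Our contribution is to combine these facts with the probability integral transform, which makes the analysis of supports unnecessary. We have not seen that step in this literature.

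\section{The Model}\label{model}

We use the static formulation in which JW state and prove their theorems. Distributions are identified with their right-continuous distribution functions, and $F^{-}$ denotes the left limit of $F$. Let $\mathcal{M}(y)$ be the set of Borel probability distributions on $\mathbb{R}$ with mean $y$.

A consumer has prior value $\mu$ and outside option $a \geq 0$. She chooses a distribution $F \in \mathcal{M}(\mu)$ over valuations at cost $\kappa\int (x-\mu)^2\,dF(x)$, where $\kappa > 0$. At the same time, a firm with no production costs chooses a distribution $G$ over prices in $[0,\infty)$. The consumer then sees her valuation $x$ and the price $p$. She buys if $x - p > a$, declines if $x - p < a$, and may break ties by any measurable rule. The probability $D(p)$ of a sale at price $p$ therefore satisfies
\begin{equation}\label{demand}
1 - F(p+a) \leq D(p) \leq 1 - F^{-}(p+a).
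\end{equation}
In an \textit{equilibrium}, $F$ is a best response to $G$, and $G$-almost every price is \textit{optimal}, meaning that it maximizes $pD(p)$. The equilibrium is \textit{essentially unique} if $F$ and $G$ are unique.\footnote{With a continuum of consumers, $F$ is the population distribution of valuations. A consumer's payoff is linear in her distribution, so an average of best responses is a best response. As in JW, how $F$ is divided among consumers is left open.}

In the search market, a consumer who does not buy may either quit and get $0$ or pay $c$ to visit a new firm. As in JW, we assume $0 < c < 1/(4\kappa)$ and study symmetric stationary equilibria in which a deviation by one firm does not change beliefs about the others. Such an equilibrium is a triple $(F,G,a)$ in which $(F,G)$ is an equilibrium of the game above with outside option $a$, and
\begin{equation}\label{bellman}
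a = \max\{0, \Phi - c\},
\end{equation}
where $\Phi$ is the consumer's payoff in that game. Search is \textit{active} if $a > 0$.\footnote{If $\Phi = c$, the consumer is indifferent between quitting and searching. We count this case as inactive, in line with JW's statement. Her choice there affects none of $F$, $G$, $\Phi$, or profit per visitor.} Profit is measured per visitor.

\subsection{Simplifying the Consumer's Payoff}

Subtracting $a$ from every valuation, from $\mu$, and from the consumer's payoff reduces the game with a single firm to the case $a = 0$. In that case, a consumer with valuation $x$ expects the surplus
\[S(x) \coloneqq \int \max\{x-p,0\}\,dG(p) = \int_{-\infty}^{x} G(t)\,dt.\]
For $b \in \mathbb{R}$, define the continuous function
\[V_b(x) \coloneqq S(x) - \kappa(x-b)^2.\]
The consumer's payoff from $F$ is $\int V_\mu\,dF$.

\section{A Consumer's Behavior}\label{consumer}

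The consumer is constrained only by the mean of her distribution. A multiplier on this constraint adds a linear term to her objective, which simply moves the center of her quadratic cost from $\mu$ to some $b$.

\begin{lemma}\label{br}
Let $a = 0$ and fix $G$.
\begin{enumerate}
\item[(i)] $F \in \mathcal{M}(\mu)$ is a best response if and only if, for some $b$, every point in the support of $F$ maximizes $V_b$ over $\mathbb{R}$. The consumer's payoff is then $\max V_b + \kappa(\mu-b)^2$.
\item[(ii)] If $x$ maximizes $V_b$, then $G^{-}(x) = G(x) = 2\kappa(x-b)$.
\item[(iii)] If $G$ is uniform on $[b, b + 1/(2\kappa)]$, then this interval is the set of maximizers of $V_b$, and $\max V_b = 0$.
\end{enumerate}
\end{lemma}

Part (ii) equates the marginal benefit of a higher valuation, which is the probability of buying, with its marginal cost. In equilibrium, $b$ will turn out to be both the lowest price and the firm's profit.

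\section{Hidden Prices}\label{hidden}

Both theorems involve the function
\[s(p) \coloneqq p\ln\left(1 + \frac{1}{2\kappa p}\right) = \int_0^{1/(2\kappa)} \frac{p}{p+t}\,dt, \qquad p > 0.\]
The integral shows that $s$ is continuous and strictly increasing, with limit $0$ at zero and limit $1/(2\kappa)$ at infinity. Hence $p + s(p) = \mu - a$ has exactly one positive solution when $\mu > a$. Since $c < 1/(4\kappa)$, so does $s(p) = \sqrt{c/\kappa}$.

\subsection{Monopoly With Hidden Prices}

\begin{theorem}[JW, Theorem 6.2]\label{monopoly}
Suppose $\mu > a$. Let $\lp_M > 0$ solve $\lp_M + s(\lp_M) = \mu - a$, that is,
\[\ln\left(1 + \frac{1}{2\kappa\lp_M}\right) = \frac{\mu-a}{\lp_M} - 1,\]
and put $\bar{p}_M = \lp_M + 1/(2\kappa)$, $\lx_M = \lp_M + a$, and $\bar{x}_M = \bar{p}_M + a$. An equilibrium exists and is essentially unique. Prices are uniform on $[\lp_M,\bar{p}_M]$, and valuations are distributed according to
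\[F(x) = 1 - \frac{\lp_M}{x-a} \quad \text{on} \quad [\lx_M,\bar{x}_M),\]
with the remaining mass at $\bar{x}_M$.\footnote{JW's two statements display $F(x) = 1 - \lx/x$, where $\lx$ is the lowest valuation. This agrees with our formula when $a = 0$. For $a > 0$ it is a misprint, since it would make profit $p\lx/(p+a)$ strictly increasing across the prices charged. Their proof derives the formula given here.} The firm earns $\lp_M$ and the consumer obtains $\kappa(\mu - \lx_M)^2 + a$.
\end{theorem}

Each side's distribution makes the other side willing to mix. Uniform prices make the consumer's expected surplus exactly as convex as her cost, and Pareto valuations make demand unit elastic.

\subsection{The Monopolistic Competition Equilibrium}

In the search market the outside option is endogenous. By Theorem \ref{monopoly}, a visit is worth $\kappa s(b)^2$ more than the outside option when the lowest price is $b$. Active search requires this gain to equal $c$.

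\begin{theorem}[JW, Theorem 6.5]\label{market}
Suppose $\mu > 0$, and let $\lp > 0$ solve $s(\lp) = \sqrt{c/\kappa}$. The search market has an essentially unique equilibrium, and search is active if and only if $\mu - \sqrt{c/\kappa} > \lp$.

With active search, $a = \mu - \lp - \sqrt{c/\kappa}$, prices are uniform on $[\lp, \lp + 1/(2\kappa)]$, and
\[F(x) = 1 - \frac{\lp}{x-a} \quad \text{on} \quad \left[\mu - \sqrt{\frac{c}{\kappa}},\ \mu - \sqrt{\frac{c}{\kappa}} + \frac{1}{2\kappa}\right),\]
with the remaining mass at the right endpoint. A firm earns $\lp$, and a consumer obtains $\Phi = \mu - \lp + c - \sqrt{c/\kappa}$. Without active search, the equilibrium is that of Theorem \ref{monopoly} with $a = 0$.
\end{theorem}

\section{Discussion}\label{discussion}

JW's proof establishes in turn that the firm mixes, that the upper ends of the supports match, that the lower ends match, that the supports have no gaps, and that there are no mass points except at the top valuation. It then solves for the consumer's value function. In our proof these five properties are read off from the answer, and the one inequality in Lemma \ref{br}(ii) supplies both the absence of atoms in prices and the equation for $G$.

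The saving comes from how that equation is read. Viewed as a formula for $G$, the equation $G(p) = 2\kappa(p-b)$ seems to be of little use until one knows the set on which it holds. Viewed as a formula for the price in terms of its quantile, it need only hold with probability one.

The argument also covers points that JW leave implicit. It allows unbounded supports and arbitrary tie-breaking, it verifies that the candidate is an equilibrium, and it shows that the continuation value in the search market is always below $\mu$, so that the monopoly theorem applies.

\appendix
\section{Omitted Proofs}

\subsection{Lemma \ref{br} Proof}

\begin{proof}
(i) For every $b$ and $x$,
\begin{equation}\label{recenter}\tag{A1}
V_\mu(x) - 2\kappa(\mu-b)(x-\mu) = V_b(x) + \kappa(\mu-b)^2.
\end{equation}
So every $Q \in \mathcal{M}(\mu)$ yields the payoff $\int V_b\,dQ + \kappa(\mu-b)^2$. This proves sufficiency and the payoff formula.

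Conversely, let $F$ be a best response. Since $S(x) \leq |x|$, the function $V_\mu$ is bounded above. Hence $\hat{V}(y) \coloneqq \sup_{Q \in \mathcal{M}(y)} \int V_\mu\,dQ$ is finite, at least $V_\mu(y)$, and concave (mix the distributions). Choose $b$ so that $2\kappa(\mu-b)$ is the slope of a supporting line to $\hat{V}$ at $\mu$. The left side of \eqref{recenter} is then at most $\hat{V}(\mu)$ everywhere, and its integral under $F$ equals $\hat{V}(\mu)$. It therefore equals $\hat{V}(\mu)$ $F$-almost everywhere and, by continuity, on the support of $F$. Thus every point of that support maximizes $V_b$.

(ii) The right and left derivatives of $S$ are $G$ and $G^{-}$. At a maximizer of $V_b$, therefore,
\[G(x) \leq 2\kappa(x-b) \leq G^{-}(x) \leq G(x).\]

(iii) The derivative $V_b'(x) = G(x) - 2\kappa(x-b)$ is positive to the left of the interval, zero on it, and negative to its right. Also $V_b(b) = 0$.
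\end{proof}

\subsection{Theorem \ref{monopoly} Proof}

\begin{proof}
Normalize $a = 0$. Let $(F,G)$ be an equilibrium with profit $\pi$. Since $F$ has mean $\mu > 0$, the price $\mu/2$ sells with positive probability, so $\pi > 0$. Take $b$ from Lemma \ref{br}(i) and put $\bar{b} \coloneqq b + 1/(2\kappa)$.

\medskip\noindent\textbf{Prices.} Every optimal price $p$ lies in the support of $F$. Otherwise $D$ would be constant near $p$ by \eqref{demand}, and positive since $\pi > 0$, so a slightly higher price would earn more. Lemma \ref{br}(i) and (ii) now give
\[G^{-}(p) = G(p) = 2\kappa(p-b) \quad \text{for every optimal } p.\]
A price $P$ drawn from $G$ is almost surely optimal. So $G$ has no atoms, $G(P)$ is uniform on $[0,1]$,\footnote{This is the probability integral transform. For continuous $G$ and $u \in (0,1)$, let $q$ be the largest point with $G(q) = u$. Then $\mathbb{P}(G(P) \leq u) = \mathbb{P}(P \leq q) = u$.} and $P = b + G(P)/(2\kappa)$ is uniform on $[b,\bar{b}]$.

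\medskip\noindent\textbf{Valuations.} By Lemma \ref{br}(i) and (iii), $F$ is concentrated on $[b,\bar{b}]$. Lebesgue-almost every price in this interval is optimal, and $D = 1 - F$ outside a countable set. By right-continuity,
\[p\,(1 - F(p)) = \pi \quad \text{for all } p \in [b,\bar{b}).\]
Taking $p = b$ gives $0 < \pi \leq b$. Every price below $b$ sells for sure, so $\pi \geq b$. Hence $\pi = b$ and $F(x) = 1 - b/x$ on $[b,\bar{b})$, with the remaining mass $b/\bar{b}$ at $\bar{b}$. The mean of this distribution is
\[\int_0^\infty (1 - F(x))\,dx = b + \int_b^{\bar{b}} \frac{b}{x}\,dx = b + s(b).\]
It must equal $\mu$, so $b = \lp_M$. This proves uniqueness.

\medskip\noindent\textbf{Existence.} Take these $F$ and $G$ with $b = \lp_M$. Then $F$ has mean $\mu$, and by Lemma \ref{br}(i) and (iii) it is a best response with payoff $\kappa(\mu-b)^2$. Against $F$, however ties are broken, every price in $[b,\bar{b})$ earns $b$, the price $\bar{b}$ earns at most $b$, and all other prices earn less. So $G$ is a best response as well.
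\end{proof}

\begin{remark}\label{positive}
The uniqueness argument used $\mu > a$ only to obtain $\pi > 0$, and from $\pi > 0$ it derived $\mu - a = b + s(b) > 0$. Hence an equilibrium with positive profit exists only if $\mu > a$.
\end{remark}

\subsection{Theorem \ref{market} Proof}

\begin{proof}
Profit is positive in any equilibrium. If it were zero, \eqref{demand} would give $F(a) = 1$, and so $\mu \leq a$ and $\Phi \leq a$. Then $a > 0$, and \eqref{bellman} would give $a = \Phi - c \leq a - c$, a contradiction.

By Remark \ref{positive}, $\mu > a$. So $(F,G)$ is the pair in Theorem \ref{monopoly}, and its lowest price $b > 0$ satisfies
\[a = \mu - b - s(b) \quad \text{and} \quad \Phi = a + \kappa s(b)^2.\]
Conversely, any such pair for which \eqref{bellman} holds is an equilibrium of the search market. Subtracting $a$ from both sides turns \eqref{bellman} into
\[\max\left\{b + s(b) - \mu,\ \kappa s(b)^2 - c\right\} = 0.\]
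Both entries are strictly increasing in $b$. The first vanishes at the solution $p_0$ of $p_0 + s(p_0) = \mu$, and the second at $\lp$. The unique solution is therefore $b = \min\{p_0,\lp\}$.

Finally, $a > 0$ if and only if $\lp < p_0$, that is, if and only if $\lp + \sqrt{c/\kappa} < \mu$. In that case $b = \lp$, $a = \mu - \lp - \sqrt{c/\kappa}$, and $\Phi = a + c$, and Theorem \ref{monopoly} gives the stated distributions and profit. Otherwise $a = 0$.
\end{proof}

\end{document}
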